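\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textbf{Step #1}}\ }
\renewcommand{\arraystretch}{1.3}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Delta-invariants at all cone angles]{The delta-invariants of conic-fibered asymptotically log del Pezzo surfaces at all cone angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujita computed the delta-invariant of the asymptotically log del Pezzo surfaces of type $(\mathrm{I.9B.}n)$ for cone angles $2\pi\beta$ with $\beta<1/(7n)$. We compute it on the whole log Fano range of $\beta$, for every $n$ and every position of the blown-up points, and also for the types $(\mathrm{I.3A})$ and $(\mathrm{I.4B})$. Fujita's formulas hold on the whole range when $n\geq 6$. For $n\leq 5$ the invariant is a piecewise rational function of $\beta$ with up to three pieces. In every case we exhibit a prime divisor that computes it.
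\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective surface and let $C\subset X$ be a smooth irreducible curve. Cheltsov and Rubinstein \cite{CR} call $(X,C)$ an \emph{asymptotically log del Pezzo surface} if $-(K_X+(1-\beta)C)$ is ample for $0<\beta\ll1$. The semiample divisor $-(K_X+C)$ then defines the \emph{anti-log-canonical morphism} $\eta\colon X\to Z$. They asked which of these pairs carry K\"ahler-Einstein edge metrics with small cone angle $2\pi\beta$. For $\dim Z=1$, this question led to the study of the \emph{delta-invariant} $\delta(X,(1-\beta)C)$ of \cite{FO,BJ} in the papers \cite{CRZ,FLSZZ,Fu}. The pairs concerned are the following.

\begin{thm}[{\cite{CR}; see \cite[Theorem 1.1]{Fu}}]\label{CR_thm}
If $\dim Z=1$, then $\eta$ is a conic bundle over $\pr^1$, and $(X,C)$ has one of three types.
\begin{description}
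\item[$(\mathrm{I.3A})$] $X$ is the blowup of $\pr^2$ at a point, and $C$ is the preimage of a smooth conic missing that point.
\item[$(\mathrm{I.4B})$] $X=\pr^1\times\pr^1$, and $C$ has bidegree $(1,2)$.
\item[$(\mathrm{I.9B.}n)$] $(X,C)$ arises from $(\mathrm{I.4B})$ by blowing up $n\geq1$ points of the boundary in distinct fibers and taking the strict transform.
\end{description}
\end{thm}

We put $n=0$ for the first two types. For $\beta\in(0,1]\cap\Q$, the pair $(X,(1-\beta)C)$ is log Fano exactly when $(n-4)\beta<2$. Let $q_1,q_2\in C$ be the ramification points of the double cover $\eta|_C$, and set
\begin{align*}
f_1&:=\frac{3(4+(4-n)\beta)(1+\beta)}{12+6(5-n)\beta+(4-n)(5-n)\beta^2},\\
f_2&:=\frac{3(4+(4-n)\beta)(1+2\beta)}{12+6(6-n)\beta+(4-n)(6-n)\beta^2}.
\end{align*}

\begin{thm}[{\cite[Theorem 1.3]{Fu}}]\label{Fu_thm}
Let $n\geq1$ and $\beta\in(0,1/(7n))\cap\Q$. Then $\delta(X,(1-\beta)C)$ equals $f_1$ if a singular fiber of $\eta$ contains $q_1$ or $q_2$, and equals $f_2$ otherwise.
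\end{thm}

For larger angles, exact values are known in special situations. At $\beta=1$ they are the delta-invariants of smooth del Pezzo surfaces \cite{AZ,Calabi}. The value $1$ is obtained in \cite[\S2]{FLSZZ} when $n=2$ and some $q_i$ lies on a singular fiber; that paper also treats $(\mathrm{I.4B})$. In related directions, Jin \cite{Jin} completed the small-angle existence problem for smooth disconnected boundaries, and Denisova \cite{De} computed delta-invariants of log Fano planes. We remove the restriction on the angle from Theorem \ref{Fu_thm}.

\begin{thm}[Main Theorem]\label{mainthm}
Let $(X,C)$ be as in Theorem \ref{CR_thm}, take any $\beta\in(0,1]\cap\Q$ with $(n-4)\beta<2$, and put $\delta:=\delta(X,(1-\beta)C)$.
\begin{enumerate}
\item If a singular fiber of $\eta$ contains $q_1$ or $q_2$, then
\[
\delta=\begin{cases}
\min\left\{f_1,\ \frac{3(4+3\beta)}{6+12\beta+7\beta^2}\right\}&\text{if }n=1,\\
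f_1&\text{if }n\geq2.
\end{cases}
\]
\item If no singular fiber contains $q_1$ or $q_2$, then
\[
\delta=\begin{cases}
1&\text{for }(\mathrm{I.4B}),\\[3pt]
\min\left\{1,\ \frac{3(1+\beta)}{\beta(3+4\beta)}\right\}&\text{for }(\mathrm{I.3A}),\\[3pt]
\min\left\{f_2,\ \frac{3(4+3\beta)}{6+12\beta+7\beta^2}\right\}&\text{if }n=1,\\[3pt]
\min\left\{f_2,\ \frac{2}{1+\beta}\right\}&\text{if }n=2,\\[3pt]
\min\left\{f_2,\ \frac{(1+\beta)(4+\beta)}{2(1+3\beta)},\ \frac{3(4+\beta)}{6+6\beta+\beta^2}\right\}&\text{if }n=3,\\[3pt]
\min\left\{f_2,\ \frac{6(2+\beta)}{6+9\beta-2\beta^2},\ \frac{4}{2+\beta}\right\}&\text{if }n=4,\\[3pt]
\min\left\{f_2,\ \frac{4-\beta}{1+2\beta-\beta^2}\right\}&\text{if $n=5$, with an Eckardt point},\\[3pt]
f_2&\text{if $n=5$, with no Eckardt point},\\
f_2&\text{if }n\geq6.
\end{cases}
\]
\end{enumerate}
Here $X$ is a cubic surface when $n=5$. In all cases, a prime divisor over $X$ computes $\delta$.
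\end{thm}

\begin{remark}
\begin{enumerate}
\item The theorem gives the exact range of validity of Fujita's formulas. In case (1) with $n=1$, it is $\beta\leq\sqrt{6/7}$. In case (2), whenever a minimum occurs, we have $\delta=f_2$ precisely up to the root in $(0,1)$ of the polynomial below. Note that $f_2=1$ for $n=0$.
\[
\begin{array}{c|c|c}
&\text{polynomial}&\text{root}\\ \hline
(\mathrm{I.3A})&4\beta^2-3&\approx0.866\\
n=1&7\beta^3+8\beta^2-3\beta-3&\approx0.628\\
n=2&6\beta^3+13\beta^2-3\beta-6&\approx0.686\\
n=3&\beta^3-5\beta^2+2&\approx0.680\\
n=4&4\beta^3-10\beta^2-3\beta+6&\approx0.733\\
n=5&6\beta^3-10\beta^2-6\beta+9&\approx0.887
\end{array}
\]
\item For $n=3$ and $n=4$, the middle term is the minimum from this root up to $(\sqrt{73}-7)/2$ and $6/7$, respectively. It comes from a divisor centered at an unramified point of $C$, which computes $\delta$ neither for small $\beta$ nor for $\beta=1$.
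\end{enumerate}
\end{remark}

The proof in \cite{Fu} analyzes plt-type divisors and compares most cases with $n=1$. Both steps use that $\beta$ is small. We instead bound the order of every effective $\Q$-divisor in the class $-(K_X+(1-\beta)C)$ by a piecewise linear function on an Okounkov polygon, and then integrate. This rests on the concave transform of Boucksom and Chen \cite{BC}. Linear bounds recover the estimate of Abban and Zhuang \cite{AZ}, and the nonlinear ones come from auxiliary curves such as the fibers of $\eta$. Local intersection inequalities were applied to these surfaces earlier in \cite{CRZ}. For $n=5$ we also use a differential inequality in $\beta$, starting from the results of \cite{AZ,CPW} on cubic surfaces.

The ground field is $\mathbb{C}$. We write $s_+:=\max\{s,0\}$.

\section{Preliminaries}

\subsection{Basic properties and notation}\label{basic}

Fix $(X,C)$ and $\beta$ as in Theorem \ref{mainthm}. Let $l$ be a fiber of $\eta$, so that $-K_X\sim C+l$, $C^2=4-n$ and $C\cdot l=2$. Put
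\[
\gamma:=(n-4)\beta<2,\qquad L:=\beta C+l\sim_\Q-(K_X+(1-\beta)C).
\]
Then $L\cdot C=2-\gamma$ and $L^2=\beta(4-\gamma)$. A singular fiber is a sum $e+e'$ of two $(-1)$-curves with $C\cdot e=C\cdot e'=1$. Its \emph{node} $e\cap e'$ lies on $C$ if and only if the fiber contains $q_1$ or $q_2$.

Every irreducible curve other than $C$ has positive degree against $C+l$. So a negative curve other than $C$ is a $(-1)$-curve. It is either a fiber component $e$, with $L\cdot e=\beta$, or a \emph{$(-1)$-section} $\Gamma$, with $\Gamma\cap C=\emptyset$ and $L\cdot\Gamma=1$. For $n\leq5$, $X$ is a del Pezzo surface of degree $8-n$. For all $n$, nef $\Q$-divisors on $X$ are semiample by the base-point-free theorem.

Let $F$ be a prime divisor on a smooth birational model $\pi\colon\tilde X\to X$. We always write $v:=\ord_F$. Its log discrepancies are $A_X(F)$ and $A(F):=A_X(F)-(1-\beta)v(C)$. Set
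\[
W:=12-3\gamma,\qquad \sigma(F):=\frac3\beta\int_0^\infty\vol(\pi^*L-xF)\,dx.
\]
Thus $\sigma(F)/W$ is the usual invariant $S_L(F)$, and
\begin{equation}\label{delta}
\delta(X,(1-\beta)C)=W\cdot\inf_F\frac{A(F)}{\sigma(F)}.
\end{equation}
For $k=1,2$ put
\[
Q:=12-6\gamma+\gamma^2,\quad R:=6-\gamma,\quad \sigma_k:=Q+k\beta R,\quad \lambda_k:=\frac{\sigma_k}{1+k\beta}.
\]
Then $f_k=W/\lambda_k$. Since $Q-R=(2-\gamma)(3-\gamma)>0$, we have $R<\lambda_2<\lambda_1$. Define $\rho$ and $\rho'$ as follows, and as $0$ in all other cases.
\[
\begin{array}{c|c|c}
&\rho&\rho'\\ \hline
(\mathrm{I.3A})&12\beta+16\beta^2&0\\
n=1&6+12\beta+7\beta^2&0\\
n=2&6+9\beta+3\beta^2&0\\
n=3&6+6\beta+\beta^2&(6+18\beta)/(1+\beta)\\
n=4&6+3\beta&(12+18\beta-4\beta^2)/(2+\beta)\\
n=5,\ \text{Eckardt point off }C&3+6\beta-3\beta^2&0
\end{array}
\]
For $2\leq n\leq4$ we have $\rho=\sigma_1/2$. Finally, set
\[
\lambda:=\max\{\lambda_2,\rho,\rho'\}.
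\]
Theorem \ref{mainthm} (2) asserts that $\delta=W/\lambda$. We note that
\begin{equation}\label{Q2}
Q/2\leq\lambda\quad\text{unless the type is }(\mathrm{I.4B}).
\end{equation}
Indeed, $Q/2\leq R$ for $n\geq4$, $Q/2\leq\rho$ for $1\leq n\leq3$, and $Q/2=(\lambda_2+\rho)/2$ for $(\mathrm{I.3A})$.

We shall use three known facts on cubic surfaces.

\begin{thm}\label{cubic}
Let $V$ be a smooth cubic surface, let $F$ be a prime divisor over $V$ centered at a point $p$, and let $D\sim_\Q-K_V$ be effective.
\begin{enumerate}
\item \cite[Theorem 1.7]{Ch} We have $\ord_F(D)\leq\frac32A_V(F)$.
\item \cite[\S1]{CPW} If $(V,D)$ is not log canonical at $p$, then the support of $D$ contains every component of the tangent hyperplane section at $p$.
\item \cite[Theorem 4.6]{AZ} If $p$ is not an Eckardt point, then $S_{-K_V}(F)\leq\frac{17}{27}A_V(F)$.
\end{enumerate}
\end{thm}

\subsection{A local inequality}

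\begin{lemma}\label{local}
Let $F$ be centered at a point $p$, and let $B_1,B_2$ be smooth curve germs meeting transversally at $p$. Put $a_i:=v(B_i)$ and $z:=A_X(F)-a_1-a_2\geq0$. Write $a_1/a_2=k_1/k_2$ in lowest terms. For an effective $\Q$-divisor $\Omega$ with $m_i:=(\Omega\cdot B_i)_p$, where $m_1<\infty$ and $m_2\leq\infty$, we have
\[
v(\Omega)\leq\min\{a_2m_1,a_1m_2\}+z\min\{m_1/k_1,m_2/k_2\}.
\]
In particular,
\begin{align}
v(\Omega)&\leq(A_X(F)-a_1)m_1,\label{loc1}\\
v(\Omega)&\leq(a_2+z/2)m_1\quad\text{if }a_1>a_2.\label{loc2}
\end{align}
Moreover, if $a_1<2a_2$, then $v(B_1')=a_1$ for every smooth germ $B_1'$ with $(B_1'\cdot B_1)_p=2$.
\end{lemma}

\begin{proof}
Choose coordinates with $B_i=\{x_i=0\}$. Let $X'\to X$ be the weighted blowup with weights $(k_1,k_2)$, let $E$ be its exceptional curve, and let $\Omega'$ be the strict transform of $\Omega$. We may assume that $\Omega$ is integral. Its equation contains $x_2^{m_1}$, and also $x_1^{m_2}$ if $m_2<\infty$. Hence $\ord_E\Omega\leq\min\{k_2m_1,k_1m_2\}$.

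Since $v(x_1^{k_2}/x_2^{k_1})=0$, either $F=E$, and we are done, or $F$ is centered at a point $q\in E$ off the strict transforms of $B_1$ and $B_2$. Both $X'$ and $E$ are smooth at $q$. We have $v(E)=a_i/k_i$, and the log discrepancy of $F$ for $(X',E)$ is $z$. Inversion of adjunction \cite[Theorem 5.50]{KM} gives
\[
v(\Omega')\leq z(\Omega'\cdot E)_q\leq z\ord_E(\Omega)/(k_1k_2).
\]
Now use $v(\Omega)=v(E)\ord_E\Omega+v(\Omega')$. For the last assertion, $B_1'$ has an equation $u_1x_1+u_2x_2^2$ with units $u_i$.
\end{proof}

\subsection{Okounkov polygons}

A \emph{flag} $(B,p)$ is a smooth irreducible curve $B\subset X$ together with a point $p\in B$. From now on, $D$ denotes an arbitrary effective $\Q$-divisor with $D\sim_\Q L$. Given a flag, we write
\[
D=xB+\Omega,\qquad B\not\subset\operatorname{Supp}\Omega,\qquad y:=(\Omega\cdot B)_p.
\]
Let $L-xB=P(x)+N(x)$ be the Zariski decomposition, for $x$ between $0$ and the pseudoeffective threshold $\tau$. Put $d(x):=P(x)\cdot B$ and $\nu(x):=(N(x)\cdot B)_p$. By \cite[Theorem 6.4]{LM}, the closure of the set of all points $(x,y)$ is the polygon
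\[
0\leq x\leq\tau,\qquad\nu(x)\leq y\leq\nu(x)+d(x).
\]
For a function $g$ on it, set $\av g:=\frac6\beta\iint g\,dx\,dy$. Then $\av1=W$ and $\av x=\sigma(B)$. We put
\[
\sigma(B;p):=\av y,\qquad H(B):=\av{y-\nu}=\frac3\beta\int_0^\tau d(x)^2dx.
\]

\begin{lemma}\label{average}
Fix a flag and a prime divisor $F$ over $X$.
\begin{enumerate}
\item If $g$ is continuous and $v(D)\leq g(x,y)$ for all $D$, then $\sigma(F)\leq\av g$.
\item If $g$ is affine and every vertex $(x,y)$ of the polygon comes from some $D$ with $v(D)\geq g(x,y)$, then $\sigma(F)\geq\av g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi^s$ be the closure of the set of points coming from divisors with $v(D)\geq s$. The function $G(x,y):=\sup\{s\mid(x,y)\in\Pi^s\}$ is concave and satisfies $\av G=\sigma(F)$; see \cite{BC} and \cite[\S2.5]{BJ}. In (1) we have $G\leq g$. In (2) we have $G\geq g$ at the vertices, hence everywhere.
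\end{proof}

We use part (1) without further mention. Let $F$ be centered at $p$, let $B'$ be a smooth germ transversal to $B$ at $p$, and put $z:=A_X(F)-v(B)-v(B')$. Then \eqref{loc1} and \eqref{loc2} give
\begin{align}
\sigma(F)&\leq\sigma(B)v(B)+\sigma(B;p)(v(B')+z),\label{flag1}\\
\sigma(F)&\leq\sigma(B)v(B)+\sigma(B;p)(v(B')+z/2)\quad\text{if }v(B)>v(B').\label{flag2}
\end{align}
The first of these is a form of the Abban--Zhuang estimate \cite{AZ}.

\subsection{The polygon of the boundary}\label{boundary}

For a flag $(C,p)$ we have $\tau=\beta$ and $N=0$. We substitute $x=\beta(1-t)$. Then
\[
\Omega\sim_\Q\beta tC+l,\qquad Y:=\Omega\cdot C=2-\gamma t,\qquad\av g=6\int_0^1\!\!\int_0^Yg\,dy\,dt.
\]
Hence $\sigma(C)=\beta R$, $\sigma(C;p)=Q$ and $\av t=6-2\gamma$. Define
\[
\psi(\kappa):=\frac32\int_0^1(2-\kappa t)_+^2dt=\begin{cases}6-3\kappa+\kappa^2/2&\text{if }\kappa\leq2,\\4/\kappa&\text{if }\kappa\geq2.\end{cases}
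\]
This function is $\mathcal C^1$, convex and decreasing, and $\kappa\psi(\kappa)=4-\frac12(2-\kappa)_+^3$ is nondecreasing. Integrating first in $y$, we get for $s\geq0$
\begin{equation}\label{mins}
\av{\min\{y,st\}}=Q-2\psi(\gamma+s),\qquad\av{\min\{y,Y-y+st\}}=Q-\psi(\gamma+s).
\end{equation}
Set
\[
\Phi(\alpha):=R\alpha+Q-\psi(\gamma+\beta+2\alpha),\qquad U_k:=\av{\min\{y,k\beta t\}}\quad(k=1,2).
\]

\begin{lemma}\label{numeric}
\begin{enumerate}
\item We have $\Phi(\alpha)\leq\lambda(1+\alpha)$ if $n\geq5$ and $0\leq\alpha\leq2\beta$, or if $n\in\{3,4\}$ and $\beta\leq\alpha\leq2\beta$.
\item We have $U_2\leq\lambda$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $n\geq5$. The inequality $\Phi(\alpha)\leq\lambda_2(1+\alpha)$ is equivalent to
\begin{equation}\label{psi}
\psi(\gamma+\beta+2\alpha)\geq(2-\gamma)(3-\gamma)\frac{2\beta-\alpha}{1+2\beta}.
\end{equation}
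Bound $\psi(\kappa)$ below by its tangent $4(6-\kappa)/9$ if $n=5$, and by its tangent $2-\kappa/4$ if $n\geq6$. Both sides are then affine in $\alpha$. At $\alpha=2\beta$ the tangent is nonnegative, so only $\alpha=0$ remains. For $n=5$ the inequality there reduces to $9\beta^2-10\beta+4\geq0$, which is true. For $n\geq6$ we have $2\beta\leq\gamma$, and the right side is at most
\[
(2-\gamma)\frac{\gamma(3-\gamma)}{1+\gamma}\leq2-\gamma\leq2-\frac{\gamma+\beta}4.
\]

Let $n\in\{3,4\}$ and put $\kappa:=(n-1)\beta\geq2\beta$. The concave function $\Phi$ lies below its tangent at $\beta$. At $\alpha=2\beta$ this tangent has the value
\[
\sigma_2-\psi(\kappa)-2\beta\psi'(\kappa)\leq\sigma_2-\psi(\kappa)-\kappa\psi'(\kappa)\leq\sigma_2\leq\lambda(1+2\beta).
\]
So it suffices to treat $\alpha=\beta$. For $n=3$ we have $\Phi(\beta)=6+18\beta=(1+\beta)\rho'$. For $n=4$ and $\beta\leq11/15$,
\[
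(1+\beta)\lambda_2-\Phi(\beta)=\psi(3\beta)-\frac{6\beta}{1+2\beta}\geq\frac{20}{11}-\frac{66}{37}>0.
\]
For $n=4$ and $\beta\geq11/15$,
\[
(1+\beta)\rho'-\Phi(\beta)=\frac{2(4-16\beta+9\beta^2+12\beta^3-6\beta^4)}{3\beta(2+\beta)}>0.
\]
Indeed, the quartic exceeds $1/10$ at $11/15$, and its derivative is at least $12\beta^2+18\beta-16>0$ on $[11/15,1]$.

(2) For $n\leq4$, \eqref{mins} gives $U_2=12\beta+4(3-n)\beta^2$. This is at most $\lambda_2=12+12\beta$ if $n=0$, and at most $\rho$ if $1\leq n\leq4$. For $n\geq5$, \eqref{psi} with $\alpha=\beta/2$ gives
\[
Q-U_2=2\psi(\gamma+2\beta)\geq\frac{3\beta(Q-R)}{1+2\beta}\geq Q-\lambda_2.\qedhere
\]
\end{proof}

\section{Explicit computations}

\subsection{Curves on the del Pezzo surfaces}\label{table}

Let $n\leq5$. On a del Pezzo surface, the negative part of a Zariski decomposition consists of disjoint $(-1)$-curves. Therefore
\[
N(x)=\sum_{B'}\bigl(xB\cdot B'-L\cdot B'\bigr)_+B',
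\]
where $B'$ runs over the $(-1)$-curves. The threshold $\tau$ is the least positive solution of $2\int_0^\tau d=L^2$. For $n\geq1$ there are $2^{n-1}$ $(-1)$-sections. Each meets one component of each singular fiber. For $n\geq2$, each fiber component meets $2^{n-2}$ of them. They are disjoint for $n\leq3$, and each meets exactly one other for $n=4$. For $n=1$, write the singular fiber as $e_0+e_1$, where $e_0$ meets the $(-1)$-section.

With $d_0:=\min\{\beta+x,2\beta\}$ and $w:=(x-1)_+$, we obtain the following table. Here $l$ is a smooth fiber, and the row marked $*$ assumes $\beta\geq1/2$.
{\small
\[
\begin{array}{c|c|c|c|c|c}
n&B&d(x)&\tau&\sigma(B)&H(B)\\ \hline
1&l&2\beta-w&1+\beta&6+9\beta+4\beta^2&12\beta+7\beta^2\\
1&e_0&d_0-w&1+2\beta&6+12\beta+7\beta^2&12\beta+3\beta^2\\
1&e_1&d_0&1+\beta&6+12\beta+5\beta^2&12\beta+7\beta^2\\
2&l&2\beta-2w&1+\beta&6+6\beta+2\beta^2&12\beta+4\beta^2\\
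2&e&d_0-w&1+\beta&6+9\beta+3\beta^2&12\beta+2\beta^2\\
3&l&2\beta-4w&1+\beta/2&6+3\beta+\beta^2/2&12\beta+2\beta^2\\
3&e&d_0-2w&1+\beta&6+6\beta+\beta^2&12\beta-\beta^2\\
3&\Gamma&1+x-3(x-\beta)_+&2\beta&12\beta+\beta^2&6+3\beta+2\beta^2\\
4&e&d_0-4w&1+\beta/2&6+3\beta-\beta^2/2&12\beta-3\beta^2\\
4^*&\Gamma&1+x-4(x-\beta)_+-w&\beta+1/2&3+6\beta-\frac1{2\beta}&12\beta-4\beta^2+\frac1\beta\\
5&e&d_0&1&6-\beta^2&12\beta-5\beta^2
\end{array}
\]}

For $n\leq4$, at most two $(-1)$-curves pass through a point. If $p$ lies on two of them, $B$ and $B'$, then $\nu(x)=(x-L\cdot B')_+$ and $\sigma(B;p)=H(B)+\frac6\beta\int\nu d$. For $n=3$ this gives
\begin{equation}\label{n3}
\sigma(e;e\cap e')=\sigma(\Gamma;\Gamma\cap e)=\rho.
\end{equation}
For $n=4$ and $\beta\geq1/2$ it gives
\begin{equation}\label{n4}
\sigma(B)+\sigma(B;p)=\begin{cases}6+15\beta-3\beta^2&\text{if }\{B,B'\}=\{e,\Gamma\},\\6+12\beta&\text{if $B$ and $B'$ are $(-1)$-sections}.\end{cases}
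\end{equation}

\begin{lemma}\label{toric}
If $n\leq2$, then $\sigma(F)\leq\lambda A_X(F)$ for all $F$. If $n=2$, then $\sigma(F)\leq\frac12\sigma_1A_X(F)$.
\end{lemma}

\begin{proof}
The surface $X$ is toric. By \cite[Theorem F]{BJ}, the supremum of $\sigma(F)/A_X(F)$ is attained at a torus invariant curve. For $n\geq1$ the vertical invariant curves appear in the table. The barycenter of the moment polygon gives the remaining values of $\sigma$:
\begin{itemize}
\item $6(1+\beta)^2$ and $12\beta(1+\beta)$ on the two rulings of $(\mathrm{I.4B})$;
\item $\rho$ on $\Gamma$, $Q/2$ on $l$, and $12\beta+8\beta^2$ on the other section of $(\mathrm{I.3A})$;
\item $12\beta+11\beta^2$ and $12\beta+7\beta^2$ on the two sections for $n=1$;
\item $12\beta+6\beta^2$ on the two sections for $n=2$.
\end{itemize}
All values are at most $\lambda$, and for $n\geq1$ they are at most $\rho$.
\end{proof}

\subsection{The divisors computing the invariant}

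The divisors in (1) below are those of \cite{FLSZZ,Fu}.

\begin{proposition}\label{upper}
\begin{enumerate}
\item Let $k=1$ if the fiber through $q_i$ is singular, and $k=2$ otherwise. Then some $F$ centered at $q_i$ satisfies $\sigma(F)=\lambda_kA(F)$.
\item If $n=1$ or no node lies on $C$, then each nonzero number among $\rho,\rho'$ equals $\sigma(F)/A(F)$ for some $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a flag $(B,p)$ with $\nu=0$. Let $F$ be the exceptional divisor of a weighted blowup at $p$, with weight $k$ on $B$ and weight $1$ on a transversal curve. Then
\begin{equation}\label{equality}
\sigma(F)=k\sigma(B)+H(B)
\end{equation}
under the following condition: at $x=0$, at $x=\tau$ and at each break point of $d$, there is an effective $P'\sim_\Q P(x)$ not containing $B$ with $v(P')\geq d(x)$. Indeed, ``$\leq$'' is \eqref{flag1}. For ``$\geq$'', apply Lemma \ref{average} (2) to $g=kx+y$. The divisor $xB+N(x)+P'$ gives the vertex $(x,d(x))$, by \eqref{loc1}. Replacing $P'$ with a general member gives the vertex $(x,0)$.

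(1) Take the flag $(C,q_i)$. Then $A(F)=1+k\beta$, and the right side of \eqref{equality} is $\sigma_k$. The fiber $l_0$ through $q_i$ has $v(l_0)=2$, which verifies the condition at $x=\beta$. Consider $x=0$. If $n\geq4$, use
\[
L\sim_\Q(1-\gamma/2)l_0+(\beta C+\gamma l/2),
\]
whose second summand is nef. If $n\leq3$, use $\beta C'+l_0$, where $C'\in|C|$ satisfies $C'\neq C$ and $v(C')\geq4-n$. As $h^0(C)=6-n$, such a $C'$ exists by counting conditions when $n\in\{2,3\}$ or $(n,k)=(1,2)$. For $(n,k)=(1,1)$ take $2e_0+e_1+2\Gamma$. For $(\mathrm{I.3A})$ take $2l_0+2\Gamma$. For $(\mathrm{I.4B})$ take $l_0+2h$, where $h$ is the other ruling through $q_i$.

(2) For $n\leq3$, the value $\rho$ is attained by $\Gamma$ for $(\mathrm{I.3A})$, by $e_0$ for $n=1$, and by $e$ for $n=2,3$. For $n=4$, the singular members of the pencil $|C|$ consist of $(-1)$-sections, so a node lies on a smooth member. Applying (1) with that member as the boundary shows that the blowup of the node has $\sigma(F)=\sigma_1=2\rho$. With respect to $C$ it has $A(F)=2$.

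For the other values take a flag $(e,p)$. We have
\begin{gather*}
P(0)\sim_\Q-\beta K_X+(1-\beta)l,\qquad P(\beta)\sim_\Q\beta(-K_X-e)+(1-\beta)l,\\
P(1)\sim_\Q\beta(-K_X-e).
\end{gather*}
Moreover, $d(\tau)=0$ for $n=3,4$, and $\tau=1$ for $n=5$. Since $-K_X$ is very ample, we only need a member $T\in|-K_X-e|$ not containing $e$ with $v(T)\geq2$.
\begin{itemize}
\item Let $n=3$, $p=C\cap e$ and $k=1$. The system maps $X$ onto a smooth quadric, and $e$ onto a smooth conic. Take for $T$ the pullback of the tangent plane section at the image of $p$. We get $\sigma(F)=6+18\beta$ and $A(F)=1+\beta$.
\item Let $n=4$, $p=C\cap e$ and $k=2$. The system maps $X$ onto $\pr^2$, and $e$ onto a smooth conic. Take for $T$ the pullback of its tangent line at the image of $p$. We get $\sigma(F)=12+18\beta-4\beta^2$ and $A(F)=2+\beta$.
\item Let $n=5$, let $p\notin C$ be an Eckardt point, and let $k=1$. Exactly one of the three lines through $p$ meets $C$, so they are of the form $e,\Gamma,\Gamma'$. Take $T=\Gamma+\Gamma'$. We get $\sigma(F)=2\rho$ and $A(F)=2$.\qedhere
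\end{itemize}
\end{proof}

\section{Prime divisors centered on the boundary, I}

We begin the lower bound with the points where $\eta|_C$ is unramified.

\begin{thm}\label{unram}
If $F$ is centered at a point $p\in C\setminus\{q_1,q_2\}$, then $\sigma(F)\leq\lambda A(F)$.
\end{thm}

\begin{proof}
Let $B$ be the component of a fiber passing through $p$. It is transversal to $C$. Put $a:=v(C)$, $b:=v(B)$ and $z:=A_X(F)-a-b$, so that
\[
A(F)=\beta a+b+z.
\]
For $n\leq4$, no negative curve other than $B$ passes through $p$, so $\sigma(B;p)=H(B)$.

\step1 Let $n=0$. Then $\sigma(B)\leq\lambda$ by Lemma \ref{toric}, and $H(B)\leq\beta W\leq\beta\lambda$ because $d\leq2\beta$. So \eqref{flag1} suffices. Assume from now on that $n\geq1$.

If $a\geq2b$, then \eqref{flag2} for $(C,p)$ and \eqref{Q2} give
\begin{equation}\label{large}
\sigma(F)\leq\sigma_2b+\beta R(a-2b)+Qz/2\leq\lambda A(F).
\end{equation}
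We may therefore assume that $a<2b$.

\step2 Let $n\in\{1,2\}$. The table gives $\sigma(B),H(B)\leq\rho$. By \eqref{flag1} and linearity in $(a,b)$, it suffices to show that $\sigma(B)+2H(B)\leq(1+2\beta)\lambda$. The left side is at most $6+36\beta+19\beta^2$ for $n=1$, and at most $6+33\beta+7\beta^2$ for $n=2$. Subtracting these from $\sigma_2$ gives $6-6\beta-4\beta^2$ and $6-9\beta+\beta^2$, which are nonnegative for $\beta\leq2/3$. Subtracting them from $(1+2\beta)\rho$ gives $2\beta(7\beta^2+6\beta-6)$ and $2\beta(3\beta^2+7\beta-6)$, which are nonnegative for $\beta\geq2/3$.

\step3 Let $n\geq3$. Use the flag $(C,p)$ and the notation of \S\ref{boundary}. Write $\Omega=\mu B+\Omega'$ if the fiber through $p$ is smooth, and $\Omega=\mu B+\mu'e'+\Omega'$ if it is $B+e'$. Here $\Omega'$ contains no component of that fiber. Put $\varepsilon:=0$ in the first case and $\varepsilon:=\beta$ in the second.

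The fiber meets $C$ at a second point. Hence $\mu\leq Y-y$ in the first case, and $\mu'\leq Y-y$ in the second. In the second case we also have $0\leq\Omega'\cdot e'=\beta t-\mu+\mu'$. So in both cases
\[
\mu\leq Y-y+\varepsilon t,\qquad(\Omega'\cdot C)_p=y-\mu,\qquad(\Omega'\cdot B)_p\leq\Omega'\cdot l=2\beta t.
\]
Put $\alpha:=\beta a/b$. Lemma \ref{local}, applied to $\Omega'$, yields
\[
v(D)\leq ax+b\min\{y,\ Y-y+(\varepsilon+2\alpha)t\}+z\min\{y,2\beta t\}.
\]
By \eqref{mins},
\begin{equation}\label{key}
\sigma(F)\leq b\bigl(R\alpha+Q-\psi(\gamma+\varepsilon+2\alpha)\bigr)+zU_2\leq b\Phi(\alpha)+zU_2.
\end{equation}
Since $A(F)=b(1+\alpha)+z$, Lemma \ref{numeric} finishes the proof unless $n\in\{3,4\}$ and $a<b$.

\step4 Let $n=3$ and $a<b$. By \eqref{flag2},
\[
\sigma(F)\leq(b-a)\sigma(B)+a(\sigma(B)+H(B))+zH(B)/2.
\]
The table gives $\sigma(B)\leq\rho$, $H(B)/2\leq\rho$ and $\sigma(B)+H(B)\leq6+18\beta=(1+\beta)\rho'$, as required.

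Let $n=4$ and $a<b$. If the fiber is smooth, the tangent bound $\psi(\kappa)\geq4-\kappa$ gives
\[
R\alpha+Q-\psi(2\alpha)\leq8(1+\alpha)\leq\lambda_2(1+\alpha),
\]
so \eqref{key} suffices. If $B=e$ and $2a\leq b$, then \eqref{flag2} gives
\[
\sigma(F)\leq(b-2a)\sigma(e)+a(2+\beta)\rho'+zH(e)/2\leq\lambda A(F).
\]

\step5 The remaining case is $n=4$, $B=e$ and $a<b<2a$. Use the flag $(e,p)$ and the curve $T$ from the proof of Proposition \ref{upper}. The tangent line misses the five blown-up points of the conic. Thus $T$ is smooth and irreducible, with
\[
T^2=1,\qquad(T\cdot e)_p=T\cdot e=2,\qquad L\cdot T=2+\beta.
\]
By Lemma \ref{local}, $v(T)=b$. Write $D=xe+\mu T+\Omega'$, where $\Omega'$ contains neither curve, and put
\[
r:=\min\{y-2\mu,\ 2+\beta-2x-\mu\}.
\]
Applying \eqref{loc2} to $(e,C)$ and to $(T,C)$ gives $v(\Omega')\leq(a+z/2)r$. Therefore
\begin{align*}
v(D)&\leq(b-a)(2x+2\mu+r)+(2a-b)(x+\mu+r)+zr/2\\
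&\leq(b-a)(2x+y)+(2a-b)\min\{x+y,\ 2+\beta-x\}+zy/2.
\end{align*}
Consider the part of the polygon where $2x+y\geq2+\beta$. For $\beta\leq2/3$ it is the triangle with vertices $(1-\beta/2,2\beta)$, $(1,2\beta)$, $(1+\beta/2,0)$. For $\beta>2/3$ one removes from this the triangle with vertices $(1-\beta/2,2\beta)$, $(\beta,2\beta)$, $(2/3,\beta+2/3)$. Integrating $2x+y-2-\beta$ over it, we find
\[
\av{\min\{x+y,\ 2+\beta-x\}}=\sigma(e)+H(e)-\beta^2+\frac{(3\beta-2)_+^3}{6\beta}=\Phi(\beta).
\]
Now $\av{2x+y}=(2+\beta)\rho'$, $\Phi(\beta)\leq(1+\beta)\lambda$ and $H(e)/2\leq\lambda$. The assertion follows from
\[
A(F)=(b-a)(2+\beta)+(2a-b)(1+\beta)+z.\qedhere
\]
\end{proof}

\section{Prime divisors centered on the boundary, II}

We turn to the ramification points.

\begin{thm}\label{ram}
Let $F$ be centered at $p\in\{q_1,q_2\}$.
\begin{enumerate}
\item If the fiber through $p$ is smooth, then $\sigma(F)\leq\lambda A(F)$.
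\item If it is singular, then $\sigma(F)\leq\max\{\lambda,\lambda_1\}A(F)$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the flag $(C,p)$ and put $a:=v(C)$.

\step1 Let the fiber $l_0$ through $p$ be smooth. Choose a smooth germ $h$ transversal to $C$ at $p$; for $(\mathrm{I.4B})$ take the other ruling. Put $b:=v(h)$ and $z:=A_X(F)-a-b$.

Assume that $a\geq2b$. Then \eqref{large} applies, except for $(\mathrm{I.4B})$. For that type write $\Omega=\mu h+\Omega'$ with $h\not\subset\operatorname{Supp}\Omega'$. As $\Omega'\cdot h=1+\beta t$, Lemma \ref{local} gives
\[
v(D)\leq ax+by+z\min\{y/2,1+\beta t\}.
\]
So in \eqref{large} we may replace $Q/2$ by $\av{\min\{y/2,1+\beta t\}}=6(1+\beta)^2\leq\lambda$.

Assume that $a<2b$. Then $v(l_0)=a$ by Lemma \ref{local}, and $c:=A_X(F)-3a/2$ is positive. Write $\Omega=\mu l_0+\Omega'$ with $l_0\not\subset\operatorname{Supp}\Omega'$. Applying \eqref{loc1} along $C$ and along $l_0$, we get
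\begin{align*}
v(D)&\leq ax+a\mu+(a/2+c)\min\{y-2\mu,2\beta t\}\\
&\leq(a/2)(2x+y)+c\min\{y,2\beta t\}.
\end{align*}
Hence $\sigma(F)\leq(a/2)\sigma_2+cU_2$. Since $A(F)=(a/2)(1+2\beta)+c$, Lemma \ref{numeric} (2) proves (1).

\step2 Let the fiber be $e+e'$, and let $m$ be the value of $v$ on the maximal ideal of $p$. The curves $C,e,e'$ are pairwise transversal, and we may assume that $v(e')=m$. Put $z:=A_X(F)-a-m$. If $a>m$, then \eqref{flag2} gives
\[
\sigma(F)\leq\sigma_1m+\beta R(a-m)+Qz/2\leq\lambda_1A(F).
\]

Assume that $a=m$, so that $A(F)=(1+\beta)m+z$. Write $\Omega=\mu e'+\Omega'$ with $e'\not\subset\operatorname{Supp}\Omega'$. Applying \eqref{loc1} along $C$ and along $e'$ gives
\begin{align*}
v(D)&\leq m(x+\mu)+(m+z)\min\{y-\mu,\ \beta t+\mu\}\\
&\leq m(x+y)+z\min\{y,\ (y+\beta t)/2\}.
\end{align*}
Thus $\sigma(F)\leq m\sigma_1+z(Q+U_1)/2$. For $n\geq4$ we have $U_1\leq\av{\beta t}\leq\beta R$. For $n\leq3$, \eqref{mins} gives $U_1=\beta R+(3-n)\beta^2$. So $(Q+U_1)/2$ is at most $\sigma_1/2\leq\lambda_1$ for $n\geq3$, and it equals $\rho$ for $n=1$. For $n=2$, Lemma \ref{toric} gives directly $\sigma(F)\leq\sigma_1(m+z/2)\leq\lambda_1A(F)$.
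\end{proof}

\section{Prime divisors centered outside the boundary}

\begin{thm}\label{off}
If $F$ is centered at a point $p\notin C$, then $\sigma(F)\leq\lambda A(F)$.
\end{thm}

\begin{proof}
Put $A:=A(F)=A_X(F)$. By Lemma \ref{toric}, we may assume that $n\geq3$.

\step1 We derive general estimates for $n\geq4$. Take a flag $(C,p_0)$ with $p_0$ outside the fiber through $p$. Put $y':=Y-y$; replacing $y$ by $y'$ preserves all averages. Set
\[
M:=\av{(y'+\beta t)/2}=Q/2+\beta(3-\gamma).
\]
We claim that $M\leq\lambda$. For $n=4$ we have $M=\rho$. For $n=5$ we have $(1+2\beta)(\lambda_2-M)=6-6\beta-\beta^2/2+\beta^3>0$. For $n\geq6$, the inequality $2\beta\leq\gamma$ gives $M\leq R-\gamma/2$.

If the fiber $l_0$ through $p$ is smooth, its coefficient in $\Omega$ is at most $y'/2$. With $b:=v(l_0)$, \eqref{loc1} gives
\begin{equation}\label{sm}
v(D)\leq by'/2+(A-b)\cdot2\beta t.
\end{equation}
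If the fiber is $e+e'$ with $p\in e$, write $\Omega=\mu e+\mu'e'+\Omega'$, where $\Omega'$ contains neither component. Then
\[
\mu+\mu'\leq y',\qquad\Omega'\cdot e=\beta t+\mu-\mu'\geq0,\qquad\Omega'\cdot e'=\beta t-\mu+\mu'\geq0.
\]
Put $b:=v(e)$ and $b':=v(e')$. If $p\notin e'$, then \eqref{loc1} gives
\begin{equation}\label{sing}
v(D)\leq b(y'+\beta t)/2+(A-b)(\beta t+\min\{y',\beta t\}).
\end{equation}
If $p$ is the node, apply Lemma \ref{local} to $\Omega'$ and bound each minimum by the mean of its two entries. This gives
\[
v(D)\leq(b+b')(y'+\beta t)/2+(A-b-b')\beta t.
\]
Since $\av{\beta t}\leq R$, the theorem holds at nodes for $n\geq4$. At all other points, \eqref{sm} and \eqref{sing} give
\begin{equation}\label{general}
\sigma(F)\leq\max\{M,\ 4\beta(3-\gamma)\}A.
\end{equation}

\step2 If $n\geq7$, then $4\beta(3-\gamma)\leq\frac43\gamma(3-\gamma)\leq3<R$, so \eqref{general} suffices. Let $n=6$. Then $\lambda=12/(1+2\beta)$ and
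\[
(1+2\beta)\bigl(\lambda-4\beta(3-\gamma)\bigr)=4(1-\beta)(3-4\beta^2).
\]
We may thus assume that $\beta>\sqrt3/2$. On a singular fiber, \eqref{sing} suffices because
\[
\av{\beta t}+U_1=12-6\beta-\frac8{3\beta}\leq4\leq\lambda.
\]
On a smooth fiber, undo one of the six blowups. This is an isomorphism near $p$, and it maps $D+(1-\beta)C$ to an anticanonical $\Q$-divisor on a smooth cubic surface. Hence $v(D)\leq3A/2$ by Theorem \ref{cubic} (1). Put $s:=\beta t$, so that $Y=2-2s$. Use \eqref{sm} for $s\leq3/4$ and the bound $3A/2$ for $s\geq3/4$. We obtain
\begin{align*}
\beta\sigma(F)&\leq6\int_0^{3/4}\bigl(b(1-s)^2+4(A-b)s(1-s)\bigr)ds+18A\int_{3/4}^\beta(1-s)\,ds\\
&=\tfrac{63}{32}b+\tfrac{27}8(A-b)+\bigl(\tfrac9{16}-9(1-\beta)^2\bigr)A\\
&\leq\bigl(4-\tfrac1{16}-9(1-\beta)^2\bigr)A\leq\bigl(4-\tfrac32(1-\beta)\bigr)A.
\end{align*}
This is at most $\beta\lambda A=\bigl(4-\frac{4(1-\beta)}{1+2\beta}\bigr)A$, since $\beta>5/6$.

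\step3 Let $n\in\{3,4\}$. The system $|C|$ defines a birational morphism to $\pr^2$ for $n=3$, and a conic bundle for $n=4$. Its exceptional curves, respectively the components of its singular fibers, are the $(-1)$-sections. Suppose that $p$ is not a node and lies on no $(-1)$-section. Then $p$ lies on a smooth irreducible $C'\in|C|$. The pair $(X,C')$ has the same type, the same class $L$ and the same $\lambda$. Theorems \ref{unram} and \ref{ram} (1) for this pair give
\[
\sigma(F)\leq\lambda\bigl(A-(1-\beta)v(C')\bigr)\leq\lambda A.
\]
For $n=3$, the other points are covered by \eqref{flag1}, the table and \eqref{n3}: take $B=e$ at a node, and $B=\Gamma$ on a $(-1)$-section.

Let $n=4$. By Step 1 we may assume that $p$ lies on a $(-1)$-section. By \eqref{general} we may assume that $\beta>2/3$. Every $(-1)$-curve $B$ satisfies $\sigma(B)\leq\rho$ and $H(B)\leq\rho$, the latter because
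\[
\rho-H(e)=3(1-\beta)(2-\beta),\qquad\rho-H(\Gamma)=(1-\beta)^2(4\beta-1)/\beta.
\]
So \eqref{flag1} suffices if $p$ lies on only one $(-1)$-curve. Otherwise $p=B\cap B'$ with $v(B)\geq v(B')=:m$, and $\sigma(B)+\sigma(B;p)\leq2\rho$ by \eqref{n4}. If $v(B)>m$, then \eqref{flag2} gives $\sigma(F)\leq\rho A$. If $v(B)=m$, use the flag $(B,p)$. The coefficient $\mu$ of $B'$ in $D$ is at least $\nu(x)$, so \eqref{loc1} gives
\[
v(D)\leq m(x+\mu)+(A-m)(y-\mu)\leq m(x+y)+(A-2m)(y-\nu(x)).
\]
Hence $\sigma(F)\leq2m\rho+(A-2m)H(B)\leq\rho A$.

\step4 Let $n=5$, so that
\[
\lambda_2=\frac{12+6\beta-\beta^2}{1+2\beta}\geq\frac{17}3.
\]
Suppose that $p$ is an Eckardt point, with lines $e,\Gamma,\Gamma'$. Use the flag $(e,p)$, for which $\nu=0$. We have $\sigma(e)\leq M\leq\lambda$, $H(e)/2\leq\lambda$ and $\sigma(e)+H(e)=2\rho$. Let $m$ be the value of $v$ on the maximal ideal of $p$. We may assume that $v(\Gamma)=m$.

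If $v(e)>m$, then \eqref{flag2} suffices. If $v(e)=m$, let $\mu$ be the coefficient of $\Gamma$ in $D$. Applying \eqref{loc1} along $e$ and along $\Gamma$ gives
\begin{align*}
v(D)&\leq m(x+\mu)+(A-m)\min\{y-\mu,\ 1-x+\mu\}\\
&\leq m(x+y)+(A-2m)(1-x+y)/2.
\end{align*}
We conclude from $\av{1-x+y}/2=(6+9\beta-4\beta^2)/2\leq11/2<\lambda$.

\step5 Finally, let $n=5$ and let $p$ be neither a node nor an Eckardt point. Let $T$ be the tangent hyperplane section at $p$. It does not contain $C$; otherwise it would be the sum of $C$ and a fiber singular at $p$.

We now let $\beta$ vary in the real interval $(0,1]$, and write $L_\beta:=\beta C+l$. Choose $\pi\colon\tilde X\to X$ to be an isomorphism outside $p$. In this step, $\pi^*L_\beta-xF=P(x)+N(x)$ denotes the Zariski decomposition, and $\tau_\beta$ the pseudoeffective threshold. Put
\[
J(\beta):=3\int_0^{\tau_\beta}P(x)^2dx,\qquad\Psi(\beta):=A\cdot\frac{12\beta+6\beta^2-\beta^3}{1+2\beta}.
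\]
It suffices to prove $J\leq\Psi$. Theorem \ref{cubic} (3) gives $J(1)\leq\Psi(1)$.

The volume is locally Lipschitz, and it is $\mathcal C^1$ on the big cone \cite{BFJ}. Hence $J$ is differentiable, with $J'=6\int_0^{\tau_\beta}P(x)\cdot\pi^*C\,dx$. Integration by parts gives $\int xP(x)\cdot F\,dx=J/6$, and so $\int P(x)\cdot\pi^*L_\beta\,dx=J/2$. Since $P(x)\cdot\pi^*l\leq2\beta$, we get
\begin{equation}\label{ode1}
12\tau_\beta\geq3J/\beta-J'.
\end{equation}
We claim that, for $\beta<1$,
\begin{equation}\label{ode2}
\tau_\beta>A\quad\Longrightarrow\quad J'\geq3(2-\beta)\tau_\beta.
\end{equation}
Every effective anticanonical $\Q$-divisor other than $T$ is a convex combination of $T$ and one whose support misses a component of $T$. So Theorem \ref{cubic} (2) gives $\tau_\beta\leq\tau_1\leq\max\{A,v(T)\}$. Thus $\tau_\beta>A$ implies $v(T)\geq\tau_\beta$.

Fix $0<\tau'<\tau_\beta$. Take an effective $\R$-divisor $uC+D_1\equiv L_\beta$ with $C\not\subset\operatorname{Supp}D_1$ and $v(D_1)\geq\tau'$. Then
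\[
D_2:=\frac{(1-\beta)D_1+uT}{1-\beta+u}\equiv L_\beta
\]
does not contain $C$, and $v(D_2)\geq\tau'$. For $0\leq x\leq\tau'$ we have
\[
\pi^*L_\beta-xF\equiv(1-x/\tau')\pi^*L_\beta+(x/\tau')(\pi^*D_2-\tau'F).
\]
The first summand is nef and the second is effective, so $N(x)$ is at most the second. Neither $N(x)$ nor that summand contains the curve $\pi^*C$. Hence $P(x)\cdot\pi^*C\geq(1-x/\tau')(2-\beta)$. Integrating and letting $\tau'\to\tau_\beta$ proves \eqref{ode2}.

Suppose that $J>\Psi$ somewhere. As $J(1)\leq\Psi(1)$, the mean value theorem gives $\beta\in(0,1)$ with $J(\beta)>\Psi(\beta)$ and
\[
J'(\beta)<\Psi'(\beta)=A\cdot\frac{12+12\beta+9\beta^2-4\beta^3}{(1+2\beta)^2}.
\]
By \eqref{ode1},
\[
\tau_\beta>\frac{3\Psi/\beta-\Psi'}{12}=A\cdot\frac{12+39\beta+12\beta^2-\beta^3}{6(1+2\beta)^2}>A.
\]
Then \eqref{ode2} yields
\[
J'(\beta)-\Psi'(\beta)>A\cdot\frac{\beta(42-33\beta-6\beta^2+\beta^3)}{2(1+2\beta)^2}>0,
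\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Set $\Lambda:=\max\{\lambda,\lambda_1\}$ in case (1), and $\Lambda:=\lambda$ in case (2). Theorems \ref{unram}, \ref{ram} and \ref{off} give $\sigma(F)\leq\Lambda A(F)$ for every $F$ centered at a point.

Let $F$ be a curve on $X$. Blow up a general point of $F$ with weight $j$ on $F$ and weight $1$ on a transversal curve. The exceptional divisor $F_j$ satisfies $\sigma(F_j)\geq j\sigma(F)$ and $A(F_j)=jA(F)+1$. Letting $j\to\infty$ gives the same inequality for $F$. By \eqref{delta}, $\delta\geq W/\Lambda$.

In case (1) with $n\geq2$ we have $\Lambda=\lambda_1$, for the following reasons:
\begin{itemize}
\item $\rho=\sigma_1/2\leq\lambda_1$ for $2\leq n\leq4$, and $\rho\leq6\leq\lambda_1$ for $n=5$;
\item $(1+\beta)\rho'=6+18\beta\leq\sigma_1$ for $n=3$, and $\rho'\leq9\leq\lambda_1$ for $n=4$.
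\end{itemize}
In case (1) with $n=1$ we have $\Lambda=\max\{\lambda_1,\rho\}$. In case (2) with $n=5$, no Eckardt point lies on $C$, since such a point would be a node.

In every case, Proposition \ref{upper} now provides a prime divisor with $\sigma(F)=\Lambda A(F)$. Therefore $\delta=W/\Lambda$. Substituting the values from \S\ref{basic} gives the stated formulas.
\end{proof}

\begin{remark}
For a fixed $F$, both $A(F)$ and $\sigma(F)$ are continuous in $\beta$, and the divisors of Proposition \ref{upper} do not depend on $\beta$. So Theorem \ref{mainthm} also holds for irrational $\beta$, with $\delta$ defined by \eqref{delta}.
\end{remark}

\end{document}
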